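\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
\newcommand{\del}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\inv}{\Omega_{\mathrm{inv}}}

\newcommand{\introRef}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem \introRef}
\newtheorem{lemma}[theorem]{Lemma}

\title[Bott-Chern cohomology of Vaisman manifolds]{A short computation of the Bott-Chern cohomology of compact Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
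We give a short proof of the theorem of Istrati and Otiman which describes the Bott-Chern harmonic forms of a compact Vaisman manifold, and hence its Bott-Chern cohomology, through basic harmonic forms. The main point is that the K\"ahler formula $dd^c\Lambda\alpha=-\Delta\alpha$, for $d$- and $d^c$-closed forms $\alpha$, holds without correction terms for invariant forms on a Vaisman manifold, if $\Lambda$ and $\Delta$ are the transverse operators. The theorem then follows from two integrations by parts and linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold, a form $\alpha$ which is closed for both $d$ and $d^c$ satisfies
\begin{equation}\label{eq: Kahler}
dd^c\Lambda\alpha=-\Delta\alpha .
\end{equation}
This classical consequence of the K\"ahler identities shows at once that a Bott-Chern harmonic form, being orthogonal to the image of $dd^c$, is harmonic in the usual sense. The purpose of this note is to show that the same argument computes the Bott-Chern cohomology
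\[H_{BC}^{\bullet,\bullet}(X):=\frac{\ker\del\cap\ker\ov\del}{\Im\del\ov\del}\]
of a compact Vaisman manifold $X$, although the $\del\ov\del$-lemma fails there.

A Vaisman metric \cite{V} is a Hermitian metric whose fundamental form satisfies $d\Omega=\theta\wedge\Omega$ for a non-zero parallel one-form $\theta$. If $B$ is the vector field dual to $\theta$, then $B$ and $JB$ span a foliation $\FF$, with transverse K\"ahler form $\omega=-dJ\theta$. The de Rham cohomology of $X$ was expressed through the basic cohomology $H_B(\FF)$ by Kashiwada and Vaisman \cite{Ka,V}, and the Dolbeault cohomology by Tsukada \cite{T}. The Bott-Chern case is due to Istrati and Otiman \cite[Theorem 4.2]{IO}. To state it, we write $L=\omega\wedge\cdot$ and $\Lambda=L^*$, and we let $h_0^{p,q}$ be the dimension of $H_B^{p,q}(\FF)\cap\ker\Lambda$.

\renewcommand{\introRef}{\ref{thm: BC}}
\begin{theorem*}[Istrati--Otiman]
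If $X$ is a compact Vaisman manifold of complex dimension $n$, then for all $p,q\in\NN$
\begin{align*}
H_{BC}^{p,q}(X)\cong{}& \bigl(H^{p,q}_B(\FF)\cap\ker\Lambda^2\bigr)\oplus\theta^{0,1}\wedge\bigl(H_B^{p,q-1}(\FF)\cap\ker L\bigr)\\
&\oplus\theta^{1,0}\wedge\bigl(H_B^{p-1,q}(\FF)\cap\ker L\bigr)\oplus\theta^{1,0}\wedge\theta^{0,1}\wedge\bigl(H_B^{p-1,q-1}(\FF)\cap\ker L\bigr),
\end{align*}
and this isomorphism comes from an equality between spaces of harmonic forms. Consequently,
\[
h_{BC}^{p,q}(X)=\begin{cases}h_0^{p,q}+h_0^{p-1,q-1} & p+q<n\\
h_0^{p-1,q-1}+h_0^{p,q-1}+h_0^{p-1,q} & p+q=n\\
h_0^{n-p,n-q}+h_0^{n-p-1,n-q}+h_0^{n-p,n-q-1} & p+q>n.\end{cases}
\]
\end{theorem*}

We know of two earlier proofs. The one in \cite{IO} starts from a theorem of Klemyatin \cite[Theorem 1.1]{Kl}, by which Bott-Chern harmonic forms are invariant under the flows of $B$ and $JB$. Harmonicity then becomes a coupled system of equations for four basic forms. This system is solved by splitting each unknown into five Hodge components and eliminating the non-harmonic ones in turn. A second proof of the cohomological statement was found by Stelzig and Wilson \cite[Theorem 5.3 and Corollary 5.7]{SW}, as a consequence of their description of the double complex of $X$ up to $E_1$-isomorphism. It relies on the knowledge of the Dolbeault cohomology of $X$ and on the decomposition of double complexes into squares and zigzags \cite{KQ,St}.

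Our proof uses none of these results. We pair a Bott-Chern harmonic form $\alpha$ with two explicit $dd^c$-exact forms, computed in Lemma~\ref{lem: ddc}:
\[dd^c\iota_B\iota_{JB}\alpha=-(\LL_B^2+\LL_{JB}^2)\alpha,\qquad dd^c\Lambda\alpha=-\Delta_B\alpha .\]
The first pairing shows that $\alpha$ is invariant. The second formula, in which the basic Laplacian $\Delta_B$ acts on each of the four basic components of $\alpha$, then applies, and the second pairing shows that these components are harmonic. What is left is linear algebra. Elliptic theory is needed only to identify harmonic forms with cohomology classes.

The decomposition into four components is the one used in \cite{Kl,IO}, and the first pairing is a direct proof of the case of Klemyatin's theorem that we need. Letting the transverse K\"ahler operators act on forms which are not basic, and computing their commutators, is a technique of Verbitsky \cite[Section 7]{Ve} and Ornea--Verbitsky \cite{OV}. Our contribution is the observation that the two correction terms to \eqref{eq: Kahler} which arise from $dJ\theta\neq0$ cancel each other.

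\section{Preliminaries and Notation}

This section collects the standard facts on which the proof rests. Throughout, $X$ is a compact complex manifold of dimension $n$ with a Vaisman metric $g$, rescaled so that $|\theta|=1$. Forms are complex valued, $\langle\cdot,\cdot\rangle$ is the $L^2$-product, and $\{P,Q\}:=PQ+QP$. We let $J$ act on $(p,q)$-forms as $i^{q-p}$ and we put $d^c:=JdJ^{-1}=i(\ov\del-\del)$, so that $dd^c=2i\del\ov\del$.

\subsection{Vaisman manifolds}

By \cite{V}, the vector fields $B$ and $JB$ are real holomorphic and Killing, and they commute. Their dual forms $\theta$ and $J\theta$ are therefore invariant under both flows, and $\LL_B$, $\LL_{JB}$ are skew-adjoint. The form $\omega=-dJ\theta$ is of type $(1,1)$ and $\Omega=\omega+\theta\wedge J\theta$. From $d^c=JdJ^{-1}$ we get
\begin{equation}\label{eq: structure}
d\theta=0,\qquad dJ\theta=-\omega,\qquad d^c\theta=\omega,\qquad d^cJ\theta=0.
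\end{equation}

For a real holomorphic vector field $V$, Cartan's formula $\{d,\iota_V\}=\LL_V$ splits according to bidegree into $\{\del,\iota_V\}=\LL_{V^{1,0}}$ and $\{\ov\del,\iota_V\}=\LL_{V^{0,1}}$. Hence $\{d^c,\iota_V\}=-\LL_{JV}$, and in particular
\begin{equation}\label{eq: Cartan}
\{d,\iota_B\}=\{d^c,\iota_{JB}\}=\LL_B,\qquad \{d,\iota_{JB}\}=-\{d^c,\iota_B\}=\LL_{JB}.
\end{equation}

\subsection{The transverse K\"ahler structure}

Let $\Omega_B$ be the algebra of \emph{basic} forms, that is, of forms killed by $\iota_B$, $\iota_{JB}$, $\LL_B$ and $\LL_{JB}$. Locally, these are the pullbacks of forms on the leaf space of $\FF$, which is a K\"ahler manifold of dimension $n-1$ with K\"ahler form $\omega$ \cite[Theorem 3.1]{V}. We write $d_B$ and $d_B^c$ for the restrictions of $d$ and $d^c$ to $\Omega_B$.

If $\eta$ is basic of degree $2n-3$, then $\eta\wedge\omega=0$, so $\int_Xd\eta\wedge\theta\wedge J\theta=0$ by Stokes' theorem. Thus $\FF$ is homologically orientable, and the formal adjoint $d_B^*$ of $d_B$ on $\Omega_B$ is the codifferential of the local leaf spaces. The usual K\"ahler identities therefore hold on $\Omega_B$. If $H$ denotes multiplication by $n-1-k$ on basic $k$-forms, they give
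\begin{equation}\label{eq: KahlerId}
[\Lambda,d_B^c]=d_B^*,\qquad [L,d_B^*]=d_B^c,\qquad [\Lambda,L]=H .
\end{equation}
Moreover, $L$ commutes with $d_B$ and $d_B^c$, and counting degrees gives $[d_B,H]=d_B$ and $[L,H]=2L$.

\subsection{Hodge theory}

By \cite[Th\'eor\`eme 2.2]{Sch}, each Bott-Chern class has exactly one representative in the bigraded space
\[\HH_{BC}:=\ker\del\cap\ker\ov\del\cap\ker(\del\ov\del)^*=\ker d\cap\ker d^c\cap(\Im dd^c)^\perp .\]

Put $\Delta_B:=\{d_B,d_B^*\}$ and $\HH_B:=\ker\Delta_B=\ker d_B\cap\ker d_B^*$. As in the K\"ahler case, $\HH_B$ is bigraded and stable under $L$, $\Lambda$ and conjugation. Being stable under $J$, it is killed by $d_B^c$ as well as by $d_B$, and it is orthogonal to the images of both. By \cite{EH} and \cite[Section 3.4]{E}, $\HH_B$ is finite dimensional and $\HH_B^{p,q}\cong H_B^{p,q}(\FF)$; the operators $L$ and $\Lambda$ act on $H_B(\FF)$ through this isomorphism. With $\HH_0:=\HH_B\cap\ker\Lambda$, we have the Lefschetz decomposition
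\begin{equation}\label{eq: Lefschetz}
\HH_B=\bigoplus_{r+s\leq n-1}\ \bigoplus_{j=0}^{n-1-r-s}L^j\HH_0^{r,s}.
\end{equation}
For fixed $(r,s)$, the operator $L$ maps each summand isomorphically onto the next one and kills the last, while $\Lambda$ maps each summand isomorphically onto the previous one and kills the first. The numbers $h_0^{r,s}=\dim\HH_0^{r,s}$ are symmetric in $r$ and $s$, and they are zero when $r+s\geq n$ or an index is negative.

\subsection{Invariant forms}

Let $\inv:=\ker\LL_B\cap\ker\LL_{JB}$ be the algebra of \emph{invariant} forms. Any form on $X$ has a unique expression
\begin{equation}\label{eq: components}
\alpha=\alpha_1+\alpha_2\wedge\theta^{0,1}+\alpha_3\wedge\theta^{1,0}+\alpha_4\wedge\theta^{1,0}\wedge\theta^{0,1},\qquad \iota_B\alpha_j=\iota_{JB}\alpha_j=0 .
\end{equation}
The two flows preserve this expression, so $\alpha$ is invariant exactly when all the $\alpha_j$ are basic. In other words,
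\[\inv=\Omega_B\otimes E,\qquad E:=\textstyle\bigwedge_\CC\langle\theta,J\theta\rangle,\]
and the $L^2$-product on $\inv$ is the tensor product of the $L^2$-product on $\Omega_B$ with the constant pointwise product on $E$.

\emph{We extend every operator $P$ on $\Omega_B$ to $\inv$ by letting it act on the components}, that is, $P(\beta\wedge\varepsilon):=(P\beta)\wedge\varepsilon$ for $\beta\in\Omega_B$ and $\varepsilon\in E$. This respects compositions and adjoints, so \eqref{eq: KahlerId} and the relations following it remain true on $\inv$. Since $\iota_V(\beta\wedge\varepsilon)=(-1)^{\deg\beta}\beta\wedge\iota_V\varepsilon$ for $V\in\{B,JB\}$, these two contractions commute with $L,\Lambda,H$ and anticommute with $d_B,d_B^c,d_B^*$. Finally, the Leibniz rule and \eqref{eq: structure} give
\begin{equation}\label{eq: d}
d=d_B-L\iota_{JB},\qquad d^c=d_B^c+L\iota_B\qquad\text{on }\inv .
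\end{equation}

\section{Bott-Chern Cohomology}

We first establish the two formulas announced in the introduction, and then derive the theorem from them.

\begin{lemma}\label{lem: ddc}
Let $\alpha$ be a form on $X$ with $d\alpha=d^c\alpha=0$. Then
\begin{equation}\label{eq: first}
dd^c\iota_B\iota_{JB}\alpha=-(\LL_B^2+\LL_{JB}^2)\alpha .
\end{equation}
If in addition $\alpha$ is invariant, then
\begin{equation}\label{eq: second}
dd^c\Lambda\alpha=-\Delta_B\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: Cartan} we have $d^c\iota_B\iota_{JB}\alpha=-\LL_{JB}\iota_{JB}\alpha-\iota_B\LL_B\alpha$. Applying $d$, which commutes with Lie derivatives, and using \eqref{eq: Cartan} again, we obtain \eqref{eq: first}.

Now let $\alpha$ be invariant. Then $d\iota_B\alpha=d^c\iota_{JB}\alpha=0$ by \eqref{eq: Cartan}, which by \eqref{eq: d} means that
\[d_B\iota_B\alpha=-L\sigma,\qquad d_B^c\iota_{JB}\alpha=-L\sigma,\qquad\text{where }\sigma:=\iota_B\iota_{JB}\alpha .\]
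From \eqref{eq: d} and \eqref{eq: KahlerId} we get $[\Lambda,d^c]=d_B^*+H\iota_B$. As $d^c\alpha=0$, it follows that
\[-dd^c\Lambda\alpha=dd_B^*\alpha+dH\iota_B\alpha .\]
Since $d$ kills $\alpha$ and $\iota_B\alpha$, both terms on the right can be computed as commutators:
\begin{align*}
dd_B^*\alpha&=\{d_B-L\iota_{JB},\,d_B^*\}\alpha=\Delta_B\alpha+[L,d_B^*]\iota_{JB}\alpha=\Delta_B\alpha+d_B^c\iota_{JB}\alpha=\Delta_B\alpha-L\sigma,\\
dH\iota_B\alpha&=[d_B-L\iota_{JB},\,H]\iota_B\alpha=d_B\iota_B\alpha-2L\iota_{JB}\iota_B\alpha=-L\sigma+2L\sigma=L\sigma .
\end{align*}
Their sum is $\Delta_B\alpha$, which proves \eqref{eq: second}.
\end{proof}

\begin{theorem}\label{thm: BC}
For all $p,q\in\NN$,
\begin{align*}
\HH_{BC}^{p,q}={}& \bigl(\HH^{p,q}_B\cap\ker\Lambda^2\bigr)\oplus\theta^{0,1}\wedge\bigl(\HH_B^{p,q-1}\cap\ker L\bigr)\\
&\oplus\theta^{1,0}\wedge\bigl(\HH_B^{p-1,q}\cap\ker L\bigr)\oplus\theta^{1,0}\wedge\theta^{0,1}\wedge\bigl(\HH_B^{p-1,q-1}\cap\ker L\bigr).
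\end{align*}
Hence $H_{BC}^{p,q}(X)$ is isomorphic to the same direct sum with $H_B(\FF)$ in place of $\HH_B$, and
\[
h_{BC}^{p,q}(X)=\begin{cases}h_0^{p,q}+h_0^{p-1,q-1} & p+q<n\\
h_0^{p-1,q-1}+h_0^{p,q-1}+h_0^{p-1,q} & p+q=n\\
h_0^{n-p,n-q}+h_0^{n-p-1,n-q}+h_0^{n-p,n-q-1} & p+q>n.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\alpha\in\HH_{BC}$, so that $\alpha$ is closed for $d$ and $d^c$ and orthogonal to $\Im dd^c$. Pairing \eqref{eq: first} with $\alpha$ gives
\[0=\|\LL_B\alpha\|^2+\|\LL_{JB}\alpha\|^2,\]
so $\alpha$ is invariant. Pairing \eqref{eq: second} with $\alpha$ now gives
\[0=\|d_B\alpha\|^2+\|d_B^*\alpha\|^2 .\]
Thus $\HH_{BC}\subset\HH_B\otimes E$.

It remains to decide when a form $\alpha\in\HH_B\otimes E$, written as in \eqref{eq: components}, belongs to $\HH_{BC}$. By \eqref{eq: d} we have $d\alpha=-\iota_{JB}L\alpha$ and $d^c\alpha=\iota_BL\alpha$. Hence
\[d\alpha=d^c\alpha=0\quad\Longleftrightarrow\quad L\alpha_2=L\alpha_3=L\alpha_4=0 .\]
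Next, $(dd^c)^*\alpha$ is invariant, because the flows of $B$ and $JB$ consist of holomorphic isometries. So it vanishes if and only if $\langle dd^c\gamma,\alpha\rangle=0$ for all $\gamma\in\inv$. For such $\gamma$, \eqref{eq: d} gives
\[dd^c\gamma=d_B(d^c\gamma)+d_B^c(L\iota_{JB}\gamma)-L^2\iota_{JB}\iota_B\gamma .\]
The first two terms are orthogonal to $\HH_B\otimes E$, and $\iota_{JB}\iota_B\gamma=-\frac i2\gamma_4$ is an arbitrary basic form. Therefore $\langle dd^c\gamma,\alpha\rangle=\frac i2\langle\gamma_4,\Lambda^2\alpha_1\rangle$, and
\[(dd^c)^*\alpha=0\quad\Longleftrightarrow\quad\Lambda^2\alpha_1=0 .\]
Taking the part of bidegree $(p,q)$, we obtain the description of $\HH_{BC}^{p,q}$, and with it that of $H_{BC}^{p,q}(X)$.

Finally, we count dimensions using \eqref{eq: Lefschetz}. The kernel of $\Lambda^2$ consists of the summands with $j\leq1$. So $\HH_B^{p,q}\cap\ker\Lambda^2$ has dimension $h_0^{p,q}+h_0^{p-1,q-1}$ if $p+q\leq n$, and is zero if $p+q>n$. The kernel of $L$ consists of the summands with $j=n-1-r-s$, which have bidegree $(n-1-s,n-1-r)$. So $\HH_B^{a,b}\cap\ker L$ has dimension $h_0^{n-1-a,n-1-b}$, and the last three summands of $\HH_{BC}^{p,q}$ contribute
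\[h_0^{n-p-1,n-q}+h_0^{n-p,n-q-1}+h_0^{n-p,n-q}.\]
This settles the case $p+q>n$. For $p+q<n$ these three numbers are zero. For $p+q=n$ they are $h_0^{p,q-1}$, $h_0^{p-1,q}$ and $0$, and we also have $h_0^{p,q}=0$.
\end{proof}

\end{document}
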